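# Sharp Finite Sample Theory for Linear Dynamical Systems near the Unit Circle

Claude

*Autonomous unpublished manuscript*

**Abstract.** Learning a linear dynamical system from one trajectory is a basic problem in time series analysis and control. Near the unit circle the trajectory does not mix, and the known upper and lower bounds differ by a power of the dimension. Simchowitz, Mania, Tu, Jordan and Recht (2018) conjectured that, for orthogonal dynamics in dimension $d$, least squares based on $n$ observations has error $O\{(d+\log(1/\delta))/n\}$ with probability $1-\delta$, and that their lower bound is too small by a factor $\sqrt{d+\log(1/\delta)}$. We prove both statements. Our tool is a trimmed spectral stability measure, which gives concentration bounds uniformly over any finite-dimensional space of sub-Gaussian linear processes, with no restriction on their spectra. As a first application, we remove all logarithmic factors, including the log-determinant, from the analysis of least squares for power-bounded systems. As a second, we determine the minimax rate for scaled orthogonal systems on both sides of the unit circle.

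## 1 Introduction

Autoregressions with roots on or near the unit circle describe integrated economic series, undamped oscillators and consensus networks. The data form a single trajectory of
$$X_{t+1}=AX_t+w_t,\qquad t=0,\dots,n-1, \tag{1}$$
where $A\in\mathbb R^{d\times d}$ is unknown and $d$ may be comparable to $n$. We measure the error in operator norm at confidence level $1-\delta$, and write throughout
$$m=d+\log(1/\delta).$$

The benchmark for this problem is the class $\mathcal O_\rho=\{\rho O: O^\top O=I_d\}$, in which $\rho$ sets the distance from the unit circle. For $\rho$ close to one and $\rho\le1$, Simchowitz et al. (2018) bounded the error of least squares by $Cd\log(d/\delta)/n$. Their minimax lower bound was $c\sqrt m/n$. After stating it, they conjectured that least squares attains $O(m/n)$ without logarithms, and that the lower bound is off by about $\sqrt m$. To our knowledge, both parts have remained open.

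For stationary series, the effect of dependence on sample covariances can be summarized by one number. Building on Basu and Michailidis (2015) and Guo and Qiao (2023), Fang, Guo and Qiao (2020) took this *stability measure* to be the supremum of the spectral density relative to the variance. They combined it with the Hanson–Wright inequality to control normalized covariance and cross-covariance errors of sub-Gaussian linear processes. Because the measure is relative, it is not affected by an ill-conditioned covariance. At a unit root, however, it has order $n$, and the resulting bounds carry no information.

We observe that a small set of frequencies is always responsible. Clipping any spectrum at a suitable level alters at most $N$ frequencies and brings the stability measure down to $n/N$. Two difficulties then arise: (i) the altered frequencies depend on the direction being examined, and a union bound over them would restore a logarithm; (ii) discarding frequencies destroys causality, and so biases the cross-covariance of states and noise.

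We overcome these difficulties and obtain three results.

- First, we prove self-normalized cross-covariance bounds that hold uniformly over any $D$-dimensional space of linear processes after trimming $O\{D+\log(1/\delta)\}$ frequencies. No mixing or spectral condition is needed (Theorem 1).
- Second, we show that least squares has error $O[\{m/(n\lambda_{\min}(\Gamma_{\lceil n/m\rceil}))\}^{1/2}]$ for every power-bounded $A$, where $\Gamma_\ell$ is the controllability Gramian (Theorem 2). For orthogonal $A$ this is $O(m/n)$, which is the first part of the conjecture.
- Third, we show that the minimax error over $\mathcal O_\rho$, $0<\rho\le2$, has order $\min\{\rho,\ m/n+\sqrt{|1-\rho|m/n}\}$, where $d\ge2$ if $\rho\le1$ and $d\geq4$ otherwise (Theorem 3). This contains the second part.

**Literature review.** Finite sample analyses of (1) near the unit circle rest on small-ball arguments and on the self-normalized inequality of Abbasi-Yadkori et al. (2011), which involves a log-determinant. See Simchowitz et al. (2018), Sarkar and Rakhlin (2019), Zheng and Cheng (2021) and the survey of Tsiamis et al. (2023). Jedra and Proutiere (2020) removed the logarithms for stable systems, after a burn-in governed by $\sum_j\|A^j\|$. Zhou and Tu (2026) sharpened the dependence on dimension for stable systems and for multiple trajectories. Neither result covers one trajectory with unit roots. Tu et al. (2024) found an extra dimension factor for regression on marginally stable covariates, in a model where the covariate law does not involve the unknown parameter. Explosive systems were studied by Phillips and Magdalinos (2013), who used their backward representation, and by Faradonbeh et al. (2018).

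Our proofs borrow decoupling from Rudelson and Vershynin (2013), random sampling of constraints from Clarkson and Shor (1989), a leverage score identity from Cohen et al. (2015), and Gaussian changes of measure of the kind used by Oliveira (2016).

**Outline.** Section 2 develops the trimmed stability measure and its concentration theory. Section 3 applies it to least squares, and Section 4 treats minimax rates. Section 5 lists open questions. The appendices contain the proofs.

**Notation.** We write $|\cdot|$ for the Euclidean norm or for cardinality, $\|\cdot\|$ and $\|\cdot\|_{\rm F}$ for the operator and Frobenius norms, and $[n]=\{1,\dots,n\}$. For sequences, $\|\cdot\|_p$ is the $\ell_p$ norm of the Euclidean norms of the terms. Let $z_k=e^{2\pi ik/n}$. The transform of $(y_t)_{t=0}^{n-1}$ is $\widehat y_k=n^{-1/2}\sum_tz_k^{-t}y_t$, $k\in[n]$. The Gramian is $\Gamma_\ell=\sum_{j<\ell}A^j(A^j)^\top$. Positive constants $c,C$ may change between lines.

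## 2 Finite sample theory

### 2.1 Trimmed stability measure

**Condition 1.** The vectors $w_0,\dots,w_{n-1}\in\mathbb R^d$ are independent and centered, with covariance $I_d$. For some $K\geq1$, $\mathbb E\exp(u^\top w_t)\le\exp(K^2|u|^2/2)$ for all $u\in\mathbb R^d$ and all $t$.

The coordinates of $w_t$ need not be independent or have densities.

**Definition 1.** A *filter* is a non-random sequence $\alpha=(\alpha_k)_{k\in[n]}$ with $\alpha_k=(\phi_k,\mu_k)\in\mathbb C^d\times\mathbb C$. Its *output* and *spectrum* are
$$Y_k(\alpha)=\phi_k^\top\widehat w_k+\mu_k,\qquad f_k(\alpha)=|\alpha_k|^2 .$$

Thus $Y(\alpha)$ is the transform of a periodic linear process plus a deterministic sequence, and $\mathbb E\,Y_k(\alpha)\overline{Y_k(\beta)}$ is the Hermitian inner product $\langle\alpha_k,\beta_k\rangle$. In this setting the stability measure of Fang et al. (2020) becomes
$$\mathcal M(f)=\frac{\max_kf_k}{n^{-1}\sum_kf_k}.$$

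**Definition 2.** Let $N>0$. If $\alpha$ has more than $N$ non-zero terms, let $\tau>0$ solve $\sum_k\min\{f_k(\alpha),\tau^2\}=N\tau^2$, and put $B_N(\alpha)=\{k:f_k(\alpha)\ge\tau^2\}$. Otherwise let $B_N(\alpha)$ be the support of $\alpha$.

We always have $|B_N(\alpha)|\le N$. In the first case, the clipped spectrum $\min(f_k,\tau^2)$ has stability measure at most $n/N$.

### 2.2 Concentration bounds on sample (cross-)covariances

**Theorem 1.** *Under Condition 1 there are constants $C_0,C$, depending only on $K$, with the following property. Let $\mathcal H$ be a real vector space of filters of dimension at most $D$, where $D\ge1$. Let $\delta\in(0,1)$ and $N=C_0\{D+\log(1/\delta)\}$. On an event of probability at least $1-\delta$, all $\alpha,\beta\in\mathcal H$ satisfy, with $B=B_N(\alpha)$,*
$$\sum_{k\notin B}f_k(\alpha)\le C\|Y(\alpha)\|_2^2, \tag{2}$$
$$\Big|\sum_{k=1}^nY_k(\alpha)\overline{Y_k(\beta)}-\sum_{k\notin B}\langle\alpha_k,\beta_k\rangle\Big|\le C\sqrt N\,\|\beta\|_\infty\|Y(\alpha)\|_2 . \tag{3}$$

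**Remark 1.**

(a) Inequality (2) bounds the sample variance from below by the trimmed population variance. Inequality (3) is a cross-covariance bound normalized by the sample standard deviation. Both are uniform over $\mathcal H$, although the set $B$ changes with $\alpha$.

(b) Trimming is necessary. A random walk has $f_k\asymp n^2/k^2$ for $1\le k\le n/2$, so its trimmed variance has order $n^2/N$. With $d$ independent walks, some unit linear combination nearly cancels the lowest $cd$ frequencies. This is why the conjectured rate is $d/n$ rather than $\sqrt d/n$.

## 3 Least squares for power-bounded systems

### 3.1 Estimation procedure

Put $\widehat\Sigma=\sum_{t=0}^{n-1}X_tX_t^\top$. When this matrix is invertible, the least squares estimate and its error are
$$\widehat A=\Big(\sum_{t=0}^{n-1}X_{t+1}X_t^\top\Big)\widehat\Sigma^{-1},\qquad \widehat A-A=\Big(\sum_{t=0}^{n-1}w_tX_t^\top\Big)\widehat\Sigma^{-1}. \tag{4}$$
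The estimate is invariant under rescaling of the data, so noise with covariance $\sigma^2I_d$ and unknown $\sigma$ is also covered.

### 3.2 Theoretical properties

**Condition 2.** For some $P\ge1$, $\|A^j\|\le P(1+m/n)^j$ for all $j\ge0$.

Contractions satisfy this with $P=1$. It also holds for every power-bounded matrix, and it allows roots of modulus up to $1+m/n$.

The process $v^\top X_t$ has transfer function $\phi_k(v)=(z_kI-A^\top)^{-1}v$. The next deterministic result shows that deleting any $O(m)$ frequencies retains the Gramian at horizon $n/m$ and creates little bias.

**Proposition 1.** *Suppose that Condition 2 holds and that no $z_k$ is an eigenvalue of $A$. For each $b\geq1$ there is $C$, depending only on $b$ and $P$, such that the following holds when $n\ge Cm$. For all $v\in\mathbb R^d$ and all $B\subset[n]$ with $|B|\le bm$, writing $V=\sum_{k\notin B}|\phi_k(v)|^2$ and $\ell=\lceil n/m\rceil$,*
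$$n\,v^\top\Gamma_\ell v\le CV,\qquad \Big|\sum_{k\notin B}\phi_k(v)\Big|\le C\sqrt{mV}. \tag{5}$$

Combining it with Theorem 1 gives our main upper bound.

**Theorem 2.** *Suppose that Conditions 1 and 2 hold. There are constants $c,C$, depending only on $K$ and $P$, such that for $n\ge Cm$, with probability at least $1-\delta$ and simultaneously for all $X_0\in\mathbb R^d$,*
$$\widehat\Sigma\succeq c\,n\,\Gamma_{\lceil n/m\rceil},\qquad \Big\|\Big(\sum_{t=0}^{n-1}w_tX_t^\top\Big)\widehat\Sigma^{-1/2}\Big\|\le C\sqrt m . \tag{6}$$
*On this event,*
$$\|\widehat A-A\|\le C\sqrt{\frac{m}{n\,\lambda_{\min}(\Gamma_{\lceil n/m\rceil})}} . \tag{7}$$
*In particular, for $A\in\mathcal O_\rho$ with $\rho\le1+m/n$, the constants depend only on $K$ and*
$$\|\widehat A-A\|\le C\Big\{\frac mn+\sqrt{\frac{(1-\rho)_+\,m}{n}}\Big\}. \tag{8}$$

**Remark 2.**

(a) For $|1-\rho|\le m/n$, (8) is the conjectured bound $O(m/n)$. It holds for sub-Gaussian noise, and the initial state may depend on the noise.

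(b) The bound of Simchowitz et al. (2018) has the form (7), with $m$ replaced by $d\log(d/\delta)+\log\det(\Gamma_n\Gamma_\ell^{-1})$ in both the numerator and the choice of horizon $\ell$. Their bound also covers Jordan blocks on the unit circle and depends only logarithmically on $P$. It can therefore be smaller than (7) when $P$ is large.

(c) The second inequality in (6) gives $(\widehat A-A)\widehat\Sigma(\widehat A-A)^\top\preceq CmI_d$. This confidence set has the same order as in regression with a fixed design.

## 4 Minimax rates for scaled orthogonal systems

### 4.1 Estimation procedure

Let $A\in\mathcal O_\rho$ with $\rho$ known. For $\rho\le1$ we use $\widehat A$. For $\rho>1$ we regress each state on its successor and transpose, obtaining
$$\widetilde A=\rho^2\widehat G^\top,\qquad \widehat G=\Big(\sum_{t=0}^{n-1}X_tX_{t+1}^\top\Big)\Big(\sum_{t=1}^{n}X_tX_t^\top\Big)^{-1}.$$
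The reversed trajectory is a contractive autoregression whose initial state $X_n$ depends on all the noise. The uniformity over initial states in Theorem 2 allows for this.

### 4.2 Theoretical properties

Let $X_0=0$ and $w_t\sim N(0,I_d)$, and let $\mathbb P_A$ denote the law of the trajectory. Define $\mathcal R_n(\rho,\delta)$ as the infimum of all $\epsilon$ for which some estimator $\check A$ satisfies $\sup_{A\in\mathcal O_\rho}\mathbb P_A(\|\check A-A\|>\epsilon)\le\delta$.

**Theorem 3.** *Let $n\ge1$, $0<\delta\le1/8$ and $0<\rho\le2$. Assume $d\ge2$ if $\rho\le1$, and $d\ge4$ if $\rho>1$. Up to universal constants,*
$$\mathcal R_n(\rho,\delta)\asymp\min\Big\{\rho,\ \frac mn+\sqrt{\frac{|1-\rho|\,m}{n}}\Big\}. \tag{9}$$

**Remark 3.**

(a) For $|1-\rho|\le m/n\le1/2$, the minimax error has order $m/n$. This exceeds the earlier lower bound at $\rho=1$ by exactly $\sqrt m$. Hence least squares is minimax optimal in the conjectured regime once $n\ge Cm$.

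(b) Applying Fano's inequality directly gives only $\sqrt d/n$, because the Kullback–Leibler divergence is dominated by a few random directions. We reveal these directions to the statistician and apply Fano's inequality on their orthogonal complement.

(c) Up to constants, (9) is symmetric about $\rho=1$. Instability therefore stops helping once $\rho-1$ exceeds $m/n$. In particular, the exponential rates known for regular explosive systems do not hold uniformly over $\mathcal O_\rho$.

## 5 Discussion

Three questions remain. First, Theorem 1 places no restriction on $A$, so an extension of Proposition 1 would carry Theorem 2 over to Jordan blocks on the unit circle. Second, (9) is a worst-case rate. Orthogonal matrices with well separated eigenvalues may be easier to learn, and we have not identified the rate for each individual matrix. Third, it would be useful to replace Condition 1 by a moment assumption.

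# Appendix

## A Proofs of theoretical results in Section 2

In this appendix, constants depend only on $K$ unless stated otherwise, and $\mathcal H$ is a real vector space of filters. For $J\subset[n]$, let $\|\cdot\|_{J,p}$ be the $\ell_p$ norm restricted to $J$, and put
$$\Delta_J(\alpha,\beta)=\sum_{k\in J}\big\{Y_k(\alpha)\overline{Y_k(\beta)}-\langle\alpha_k,\beta_k\rangle\big\}.$$

### A.1 Proof of Theorem 1

We use Lemmas 1–4 of Section A.2. Let $C_1$ be the constant in (A.3), and set $L=2C_1+3$ and $r=N/L$. Take $C_0$ large enough that $r\ge 2D$ and that Lemma 4 applies with $L'=48L$.

Call a set $H$ with $|H|\le48N$ *exceptional* if either the conclusion of Lemma 1 (with $J=H$, $x=r$) or that of Lemma 4 fails for it. Let $\mathcal E$ be the random family of exceptional sets, and let $\Pi$ be the non-random measure in Lemma 3. Then $\mathbb E\,\Pi(\mathcal E)\le e^{-3r}+e^{-cr}$. By Markov's inequality, for $C_0$ large, the following hold together with probability at least $1-\delta$:

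- $\Pi(\mathcal E)\le e^{-32D}$;
- the conclusions of Lemma 2, for both $x=r$ and $x=N$.

We work on this event. Fix $\alpha,\beta\in\mathcal H$ and let $B=B_N(\alpha)$. After multiplying $\alpha$ by a positive scalar, we have $B=\{k:f_k(\alpha)\ge1\}$ and $\sum_k\min\{f_k(\alpha),1\}\le N$. Lemma 3 gives $B\subset H^+\cup H^-$, where $H^\pm$ are non-exceptional and have size at most $48N$.

By (A.2), $\sum_{k\in H^\pm}|Y_k(\beta)|^2\le CN\|\beta\|_\infty^2$. The Cauchy–Schwarz inequality then gives
$$\Big|\sum_{k\in B}Y_k(\alpha)\overline{Y_k(\beta)}\Big|\le C\sqrt N\,\|\beta\|_\infty\|Y(\alpha)\|_2. \tag{A.1}$$
If $\alpha$ has at most $N$ non-zero terms, it vanishes outside $B$ and the proof is complete.

Otherwise we may take $\tau=1$, so that $\|\alpha\|_{B^c,2}^2=N-|B|$ and $\|\alpha\|_{B^c,\infty}\le1$. We claim that $\|Y(\alpha)\|_2^2\ge cN$.

- If $|B|\ge r$, then one of $H^\pm$ contains at least $r/2$ points of $B$, and the claim follows from Lemma 4.
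- If $|B|<r$, then (A.3) with $x=r$ gives $\|Y(\alpha)\|_2^2\ge(L-1)r/2-C_1r=r$.

The claim implies (2). Lemma 2 with $x=N$ gives
$$|\Delta_{B^c}(\alpha,\beta)|\le CN\|\beta\|_\infty\le C\sqrt N\|\beta\|_\infty\|Y(\alpha)\|_2 .$$
Adding (A.1) yields (3). $\square$

### A.2 Technical lemmas and their proofs

The first lemma is a Hanson–Wright bound of the type used by Fang et al. (2020).

**Lemma 1.** *Let $x\ge1$, $\dim\mathcal H\le x$ and $J\subset[n]$. With probability at least $1-e^{-3x}$, all $\alpha,\beta\in\mathcal H$ satisfy*
$$|\Delta_J(\alpha,\beta)|\le C\sqrt x\,\big(\|\alpha\|_{J,2}+\sqrt x\,\|\alpha\|_{J,\infty}\big)\|\beta\|_{J,\infty}. \tag{A.2}$$

**Proof.** Setting the filters to zero outside $J$, we may assume $J=[n]$. Fix $\alpha=(\phi,\mu)$ and $\beta=(\phi',\mu')$, and let $a_k=|\alpha_k||\beta_k|$. We first show that
$$\mathbb P\big\{|\Delta_J(\alpha,\beta)|>C(\sqrt y\,\|a\|_2+y\|a\|_\infty)\big\}\le Ce^{-y},\qquad y>0 .$$
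Real and imaginary parts are treated separately. The stacked vector $w\in\mathbb R^{nd}$ satisfies the exponential moment bound in Condition 1, and the transform is unitary. The part of $\Delta_J$ that is linear in $w$ has a coefficient vector of norm at most $2\|a\|_2$, so it obeys the required bound.

The quadratic part is $w^\top Qw-\operatorname{tr}Q$, where $Q$ is unitarily equivalent to the block diagonal matrix with blocks $\overline{\phi'_k}\phi_k^\top$. Hence $\|Q\|\le\|a\|_\infty$ and $\|Q\|_{\rm F}\le\|a\|_2$.

Each diagonal block $Q_{tt}$ equals $n^{-1}\sum_k\overline{\phi'_k}\phi_k^\top$. The independent variables $w_t^\top Q_{tt}w_t$ thus have sub-exponential norm at most
$$C\|a\|_1/n\le C\min(\|a\|_2/\sqrt n,\|a\|_\infty).$$
Bernstein's inequality bounds their centered sum as required.

The off-diagonal part equals $4\mathbb E_I\sum_{s\in I,t\notin I}w_s^\top Q_{st}w_t$, where $I$ is a uniformly random set of times. For fixed $I$, the sum is a bilinear form $\xi^\top Q'\xi'$ in independent sub-Gaussian vectors, with $Q'$ a submatrix of $Q$. Let $g,g'$ be independent standard Gaussian vectors. Integrating out $\xi$ and $\xi'$ in turn and using $e^{|u|^2/2}=\mathbb Ee^{u^\top g}$, we obtain
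$$\mathbb Ee^{\lambda\xi^\top Q'\xi'}\le\mathbb Ee^{\lambda K^2g^\top Q'g'}\le e^{\lambda^2K^4\|a\|_2^2}\qquad\text{for }|\lambda|K^2\|a\|_\infty\le1/2 .$$
Jensen's inequality and Chernoff's bound complete the tail estimate.

Finally, $\Delta_J$ is real-bilinear, and the right side of (A.2) is a product of two seminorms. Take $1/4$-nets of their unit balls, each of size at most $9^x$. The supremum of $|\Delta_J|$ over the balls is at most twice its maximum over the nets. A union bound with $y=Cx$ proves (A.2). $\square$

The next lemma permits the deletion of any $x$ frequencies at cost $x$ rather than $x\log(n/x)$.

**Lemma 2.** *Let $x\ge1$ and $\dim\mathcal H\le x$. With probability at least $1-e^{-x}$, (A.2) holds with $C$ doubled, simultaneously for all $J$ with $|J^c|\le x$. For such $J$ and all $\alpha\in\mathcal H$, we then have*
$$\sum_{k\in J}|Y_k(\alpha)|^2\ge\tfrac12\|\alpha\|_{J,2}^2-C_1x\|\alpha\|_{J,\infty}^2 . \tag{A.3}$$

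**Proof.** Call a subset of $[n]$ *bad* if (A.2) fails for it. By Lemma 1 and Markov's inequality, with probability at least $1-e^{-x}$, the proportion of bad subsets is at most $e^{-2x}<2^{-x-1}$.

If $|J^c|\le x$, the subsets of $J$ form a proportion at least $2^{-x}$ of all subsets. So fewer than half of them are bad, and there is $J_1\subset J$ such that neither $J_1$ nor $J\setminus J_1$ is bad. Adding the two bounds proves the first statement. Taking $\beta=\alpha$ and using the arithmetic–geometric mean inequality gives (A.3). $\square$

**Lemma 3.** *Let $D\geq 1$, $\dim\mathcal H\le D$ and $N\ge2D$. For $\alpha\in\mathcal H$, write $H(\alpha)=\{k:f_k(\alpha)\ge1\}$. There is a probability measure $\Pi$ on subsets of $[n]$ with the following property. If a family $\mathcal E$ has $\Pi(\mathcal E)\le e^{-32D}$, and $\alpha\in\mathcal H$ has $\sum_k\min\{f_k(\alpha),1\}\le N$, then $H(\alpha)$ is contained in the union of two sets that lie outside $\mathcal E$ and have size at most $48N$.*

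**Proof.** Fix a basis of $\mathcal H$ and write $f_k(\alpha)=\alpha^\top M_k\alpha$ with $M_k\succeq0$. Only finitely many sets $H(\alpha)$ occur among the admissible $\alpha$. Choose an admissible representative for each, and choose $\epsilon>0$ such that $\epsilon|\alpha|^2\le1$ for all representatives.

Let $p=D/N\le1/2$, and let $J$ contain each index independently with probability $p$. Put $S_J=\epsilon I+\sum_{k\in J}M_k$ and, given $J$, draw $\xi\sim N(0,S_J^{-1})$. We define $\Pi$ as the law of $H(\xi)$.

Fix a representative $\alpha$ and let $B=H(\alpha)$, so that $|B|+\sum_{k\notin B}f_k(\alpha)\le N$. Define a second law $\nu$ for $(J,\xi)$ by conditioning on $J\cap B=\emptyset$ and setting $\xi=\alpha+\zeta$, with $\zeta\sim N(0,S_J^{-1})$. Its Kullback–Leibler divergence from the first law is
$$-|B|\log(1-p)+\tfrac12\Big\{\epsilon|\alpha|^2+p\sum_{k\notin B}f_k(\alpha)\Big\}\le2D+\tfrac12 .$$
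The data processing inequality gives
$$\nu\{H(\xi)\in\mathcal E\}\le\frac{2D+1/2+\log2}{32D}\le\frac18 .$$

To bound $|H(\xi)|$, put $\lambda_k(J)=\operatorname{tr}(S_J^{-1}M_k)=\mathbb E\{f_k(\zeta)\mid J\}$. For $k\notin J$, diagonalizing $S_J^{-1/2}M_kS_J^{-1/2}$ shows that $\lambda_k(J\cup\{k\})\ge\lambda_k(J)/\{1+\lambda_k(J)\}$. Hence $\min\{\lambda_k(J),1\}\le2\lambda_k(J\cup\{k\})$ for every $k$, and
$$\sum_{k\notin B}\mathbb E_\nu\min\{\lambda_k(J),1\}\le\frac2p\,\mathbb E_\nu\sum_{k\in J}\lambda_k(J)\le\frac{2D}p=2N .$$
We also have $1\{f_k(\xi)\ge1\}\le2f_k(\alpha)+2\min\{f_k(\zeta),1\}$. By Jensen's inequality,
$$\mathbb E_\nu|H(\xi)|\le|B|+2\sum_{k\notin B}f_k(\alpha)+4N\le6N .$$
Thus $\nu\{|H(\xi)|>48N\}\le1/8$.

With $\nu$-probability at least $3/4$, the set $H(\alpha+\zeta)$ is therefore outside $\mathcal E$ and has size at most $48N$. By symmetry of $\zeta$, there is a realization for which both $H(\alpha+\zeta)$ and $H(\alpha-\zeta)$ have these properties. Their union contains $B$, because each $f_k$ is convex. $\square$

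**Lemma 4.** *For each $L'\ge1$ there are $c,C$, depending only on $K$ and $L'$, such that the following holds. Let $D\geq 1$, $\dim\mathcal H\le D$, $r\ge CD$ and $|H|\le L'r$. With probability at least $1-e^{-cr}$, every $\alpha\in\mathcal H$ that has $f_k(\alpha)\ge1$ for at least $r/2$ indices $k\in H$ satisfies $\|Y(\alpha)\|_2^2\ge cr$.*

**Proof.** For each such $\alpha$, define the filter $\psi_k=1\{k\in H\}\alpha_k/\sqrt{1+f_k(\alpha)}$, and let $\Psi$ be the set of these filters. Then
$$\|\psi\|_\infty\le1,\qquad\|\psi\|_2^2\ge r/4,\qquad\|Y(\alpha)\|_2^2\ge\|Y(\psi)\|_1^2/|H| .$$
It suffices to prove that $\|Y(\psi)\|_1\ge cr$ uniformly over $\Psi$.

*Step 1: nets.* Let $k$ be uniform on $H$ and $g$ standard Gaussian in $\mathbb R^{2d+3}$. View $(\alpha_k,1)$ as a vector in $\mathbb R^{2d+3}$. The sets $\{(k,g):g^\top(\alpha_k,1)>0\}$ are positivity sets of functions in a space of dimension at most $D+1$. Their VC dimension is therefore at most $D+1$.

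Two half-spaces disagree with Gaussian probability equal to the angle between their normals divided by $\pi$. So the symmetric difference of two of our sets has probability at least $\|\psi-\psi'\|_1/(\pi|H|)$.

By Haussler (1995), an $\epsilon$-separated family in a class of VC dimension $V$ has at most $e(V+1)(2e/\epsilon)^V$ members, under any probability measure. Hence, for $0<\eta\le1$, $\Psi$ contains an $\eta r$-net for $\|\cdot\|_1$ of size at most $(C/\eta)^{D+1}$.

*Step 2: one filter.* Fix $\psi\in\Psi$, and let $\theta=1/(20+40C_1)$ and $x=\theta r\ge1$. At most $x$ indices have $|Y_k(\psi)|>\|Y(\psi)\|_1/x$. Let $J$ be the set of the remaining indices. Apply Lemma 2 to the line spanned by $\psi$. With probability at least $1-e^{-\theta r}$,
$$\frac{\|Y(\psi)\|_1^2}x\ge\sum_{k\in J}|Y_k(\psi)|^2\ge\frac12\Big(\frac r4-x\Big)-C_1x=\frac r{10}.$$
So $\|Y(\psi)\|_1\ge c_1r$, where $c_1=\sqrt{\theta/10}$.

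*Step 3: one increment.* Let $\chi$ be a fixed filter supported on $H$ with $\|\chi\|_\infty\le2$. Put $\widetilde\chi_k=\chi_k/|\chi_k|^{1/2}$, with $0/0=0$. For $x\ge r$, Lemma 1 gives $\|Y(\widetilde\chi)\|_2^2\le Cx$ with probability at least $1-e^{-3x}$. On this event, the Cauchy–Schwarz inequality yields $\|Y(\chi)\|_1\le\sqrt{Cx\|\chi\|_1}$.

*Step 4: chaining.* For $j\ge0$, let $\Psi_j$ be the net of Step 1 at scale $\eta4^{-j}$. Approximate $\psi\in\Psi$ by $\psi^{(j)}\in\Psi_j$, so that $\|\psi^{(j+1)}-\psi^{(j)}\|_1\le2\eta4^{-j}r$.

If $r/D$ is large enough in terms of $\eta$, then $|\Psi_0|\le e^{\theta r/2}$ and $|\Psi_j||\Psi_{j+1}|\le e^{(j+1)r}$ for all $j$. Apply Step 2 to all of $\Psi_0$, and Step 3 with $x=(j+1)r$ to all increments at level $j$. Outside an event of probability $e^{-\theta r/2}+2e^{-2r}$, every $\psi\in\Psi$ satisfies
$$\|Y(\psi)\|_1\ge c_1r-Cr\sum_{j\ge0}\sqrt{(j+1)\eta4^{-j}} .$$
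The constant $C$ here does not depend on $\eta$. Fixing $\eta$ small enough makes the right side at least $c_1r/2$. $\square$

## B Proofs of theoretical results in Section 3

### B.1 Proof of Theorem 2

Assume first that no $z_k$ is an eigenvalue of $A$. The real sequence
$$X_t^\circ=n^{-1/2}\sum_kz_k^t(z_kI-A)^{-1}\widehat w_k$$
solves (1). Hence $X_t=X_t^\circ+A^t(X_0-X_0^\circ)$.

By the Cayley–Hamilton theorem, all sequences $(v^\top A^ty)_{t=0}^{n-1}$ with $v,y\in\mathbb R^d$ lie in one non-random real space $\mathcal L$ of dimension at most $d$. Let $\mathcal H$ be spanned by three kinds of filters:

- $(\phi_k(v),0)_k$, for $v\in\mathbb R^d$;
- $(0,\widehat\mu_k)_k$, for $\mu\in\mathcal L$;
- the constant filters $(u,0)_k$, for $u\in\mathbb R^d$.

Then $\dim\mathcal H\le3d$, and we apply Theorem 1 with $D=3d$.

For any $X_0$ and $v$, the transform of $(v^\top X_t)$ equals $Y(\alpha)$ for some $\alpha=(\phi_k(v),\widehat\mu_k)_k\in\mathcal H$. The transform of $(u^\top w_t)$ equals $Y(\beta)$ with $\beta_k=(u,0)$. By Parseval's identity, $\|Y(\alpha)\|_2^2=v^\top\widehat\Sigma v$.

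Let $B=B_N(\alpha)$, so that $|B|\le3C_0m$, and let $V$ be as in Proposition 1. Inequality (2) gives $V\le Cv^\top\widehat\Sigma v$. Combining this with (3) and (5), we obtain
$$n\,v^\top\Gamma_{\lceil n/m\rceil}v\le Cv^\top\widehat\Sigma v,\qquad\Big|\sum_t(u^\top w_t)(v^\top X_t)\Big|\le C\sqrt m\,|u|\,(v^\top\widehat\Sigma v)^{1/2}, \tag{B.1}$$
for all $X_0,u,v$. This is (6).

For general $A$, take $s_j\uparrow1$ such that no $z_k$ is an eigenvalue of $s_jA$. These matrices satisfy Condition 2 with the same $P$. By the reverse Fatou lemma, with probability at least $1-\delta$, (B.1) holds for infinitely many of them. For fixed noise and fixed $X_0,u,v$, both sides of (B.1) are continuous in the transition matrix. So (B.1) holds for $A$.

Now (7) follows from (4) and (6). For $A\in\mathcal O_\rho$ we have $\Gamma_\ell=\sum_{j<\ell}\rho^{2j}I_d$. The scalar factor is at least $c\min\{\ell,1/(1-\rho)_+\}$, which gives (8). $\square$

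### B.2 Proof of Proposition 1

Write $F=A^\top$ and $\phi_k=\phi_k(v)$. Set
$$\Lambda=\lceil64\pi bP\rceil,\qquad\kappa=\Lambda m/n,\qquad R=1+\kappa,$$
and assume $n\ge\Lambda m$, so that $\kappa\le1$. Condition 2 gives $\|F^j\|\le P(1+\kappa/2)^j$. Therefore
$$R^{-j}\|F^j\|\le P(1-\kappa/4)^j,\qquad\|(RzI-F)^{-1}\|\le2P/\kappa\quad\text{for }|z|=1. \tag{B.2}$$
We compare $\phi_k$ with the damped transfer function $\varphi_k=(Rz_kI-F)^{-1}v$. Put $G=\sum_k|\varphi_k|^2$.

*Step 1: the damped process has a small stability measure.* By the resolvent identity and (B.2), $|\varphi_k|\le2|\varphi_{k'}|$ whenever $|z_k-z_{k'}|\le\kappa/(4P)$. For each $k$ there are at least $n\kappa/(8\pi P)$ such indices $k'$. The spectrum $(|\varphi_k|^2)_k$ thus has stability measure at most $32\pi P/\kappa$, and
$$\sum_{k\in B}|\varphi_k|^2\le bm\,\frac{32\pi P}{n\kappa}\,G\le\frac G2 . \tag{B.3}$$
We also have the identity
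$$\phi_k=\varphi_k+\kappa z_k(Rz_kI-F)^{-1}\phi_k. \tag{B.4}$$
With (B.2) it gives $|\varphi_k|\le3P|\phi_k|$. By (B.3), $G\le18P^2V$.

*Step 2: the Gramian.* By (B.2), $\|R^{-n}F^n\|\le Pe^{-\Lambda/4}\le1/2$. So $W=(I-R^{-n}F^n)^{-1}$ commutes with $F$ and satisfies $\|W\|\le2$ and $\|W^{-1}\|\le3/2$. Since $z_k^n=1$,
$$(Rz_kI-F)^{-1}=W\sum_{j<n}(Rz_k)^{-j-1}F^j,\qquad G=n\sum_{j<n}R^{-2j-2}|WF^jv|^2. \tag{B.5}$$

Let $\ell_0=\lceil1/\kappa\rceil\le n$. As $R^{2\ell_0}\le e^4$, (B.5) gives $G\ge cn\,v^\top\Gamma_{\ell_0}v$. Moreover $\ell\le\Lambda\ell_0$, and $\|F^j\|\le eP$ for $j<\ell$. Splitting the sum that defines $\Gamma_\ell$ into blocks of length $\ell_0$ gives $\Gamma_\ell\preceq\Lambda e^2P^2\Gamma_{\ell_0}$. Together with $G\le18P^2V$, this proves the first inequality in (5).

*Step 3: the bias.* By (B.4),
$$\sum_{k\notin B}\phi_k=\kappa\sum_{k\notin B}z_k(Rz_kI-F)^{-1}\phi_k+\sum_{k=1}^n\varphi_k-\sum_{k\in B}\varphi_k=I_1+I_2-I_3 .$$

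For a unit vector $u\in\mathbb C^d$, the transpose of (B.5) and (B.2) give
$$\sum_k|(Rz_kI-A)^{-1}u|^2\le4nP^2\sum_{j\ge0}(1-\kappa/4)^{2j}\le16nP^2/\kappa .$$
By the Cauchy–Schwarz inequality, $|I_1|\le4P\sqrt{n\kappa V}=4P\sqrt{\Lambda mV}$.

By (B.5), $I_2=nR^{-n}WF^{n-1}v$. For each $j<n$, (B.2) gives $R^{-n}|WF^{n-1}v|\le PR^{-j-1}|WF^jv|$. Squaring and summing over $j$ yields $|I_2|^2\le P^2G$.

Finally, (B.3) gives $|I_3|^2\le bmG/2$. Since $G\le18P^2V$, the second inequality in (5) follows. $\square$

## C Proofs of theoretical results in Section 4

Constants in this appendix are universal. Put $a=\min(\rho,1/\rho)$.

### C.1 Proof of Theorem 3

*Upper bound.* The zero estimator has error $\rho$. This suffices when $n<Cm$, so assume $n\ge Cm$. For $\rho\le1$, use (8).

For $A=\rho O$ with $1<\rho\le2$, the sequence $X'_j=\rho X_{n-j}$ satisfies
$$X'_{j+1}=A^{-1}X'_j-O^\top w_{n-1-j}.$$
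Its noise obeys Condition 1, and $A^{-1}\in\mathcal O_{1/\rho}$. Theorem 2 holds for all initial states simultaneously, so (8) applies to $\widehat G-A^{-1}$. Since $\widetilde A-A=\rho^2(\widehat G-A^{-1})^\top$, the upper bound follows.

*Lower bound.* Define
$$\eta(x)=\min\Big[1,\ a^{-1}\Big\{\frac xn+\sqrt{\frac{(1-a^2)x}n}\Big\}\Big].$$
The right side of (9) has order $\rho\,\eta(m)$. The function $\eta$ is increasing and subadditive, and $\log(1/\delta)>1$. It therefore suffices to prove that $\mathcal R_n\ge c\rho\,\eta\{\log(1/\delta)\}$, and that $\mathcal R_n\ge c\rho\,\eta(d)$ when $d\ge8$.

For a $q\times q$ matrix $E$ with $\|E\|\le1$, the Halmos dilation
$$U(E)=\begin{pmatrix}(I-EE^\top)^{1/2}&E\\E^\top&-(I-E^\top E)^{1/2}\end{pmatrix}$$
is symmetric and orthogonal, with trace zero. We append an identity block whenever a larger matrix is needed. Lemmas 5 and 6, and the laws $\mathbb Q_U$, are given in Section C.2.

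*Dependence on $\delta$.* Take $q=1$, $s=\eta\{\log(1/\delta)\}/30$ and $U_\pm=U(\pm s)$, so that $\|U_+-U_-\|=2s$. Suppose that $\mathcal R_n<\rho s$.

If $\rho\le1$, we obtain a test between $\mathbb P_{\rho U_+}$ and $\mathbb P_{\rho U_-}$ with both error probabilities at most $\delta$. If $\rho>1$, Lemma 5 with $h=2\lceil n/2\rceil$ gives such a test between $\mathbb Q_{U_+}$ and $\mathbb Q_{U_-}$.

In both cases, Lemma 6(ii) bounds the Hellinger affinity below by $e^{-2nu_*}$, where
$$u_*=\min\Big\{as,\frac{a^2s^2}{1-a^2}\Big\}\le\frac{\log(1/\delta)}{15n}.$$
By Le Cam's inequality (Tsybakov, 2009, Lemma 2.6), one error probability is at least a quarter of the squared affinity. Hence $\delta\ge\delta^{4/15}/4$, which is false for $\delta\le1/8$.

*Dependence on $d$.* Let $d\ge8$, $q=\lfloor d/4\rfloor$ and $h=2\lceil n/(2q)\rceil$. Then $d\le6q$, $qh\ge n$ and $q(h-2)\le n$. Put $s=c_2\eta(d)$ with $c_2\le1$.

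By a volume comparison, the ball $\{\|E\|\le s\}$ contains $2^{q^2}$ matrices at mutual distance at least $s/2$. Their dilations are also $s/2$-separated. Each lies within $2s$ of $U(0)$, and any two differ by a matrix of rank at most $2q$. So $\|U-U'\|_{\rm F}^2\le32qs^2$ for any two of them, and Lemma 6(i) gives
$$\mathrm{KL}(\mathbb Q_U,\mathbb Q_{U'})\le16\,q\,n\,a^2s^2\min\Big\{\frac nq,\frac1{1-a^2}\Big\}\le Cc_2^2q^2 .$$

If $\mathcal R_n<\rho s/4$, Lemma 5 identifies $U$ with probability at least $7/8$. Fano's inequality bounds the average success probability by
$$\frac{Cc_2^2q^2+\log2}{q^2\log2}\le\frac12$$
for small $c_2$, since $q\ge2$. This contradiction completes the proof. $\square$

### C.2 Technical lemmas and their proofs

Let $q\ge1$, let $h\geq2$ be even, and let $U$ be a symmetric orthogonal matrix of order $d-2q$. Denote by $\mathbb Q_U$ the law of $q$ independent bridges $(y_1,\dots,y_{h-1})$, each with density proportional to
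$$\exp\Big(-\frac12\sum_{t=0}^{h-1}|y_{t+1}-\rho Uy_t|^2\Big),\qquad y_0=y_h=0 . \tag{C.1}$$

**Lemma 5.** *Let $qh\ge n$ and $\mathcal R_n(\rho,\delta)<\epsilon$. For any family of such matrices $U$ with a common trace, there is a randomized estimator $\check U$ satisfying $\mathbb Q_U(\|\check U-U\|>\epsilon/\rho)\le\delta$ for all $U$ in the family.*

**Proof.** We simulate a trajectory of length $qh$ from a sample of $\mathbb Q_U$.

If $A=\rho S$ with $S$ symmetric and orthogonal, then $A^h=\rho^hI$ and $\Gamma_h$ is a multiple of $I$. Hence the $d\times q$ skeleton $Z=(X_h,X_{2h},\dots,X_{qh})$ has independent centered Gaussian rows, whose common covariance does not depend on $S$.

Put $S_U=\operatorname{diag}(I_q,-I_q,U)$. Its two eigenspaces have dimensions $d_\pm\ge q$, which do not depend on $U$. Draw independent $d_\pm\times q$ matrices $G_\pm$ whose rows are distributed like those of $Z$. Let $Z'$ have $(G_+^\top G_+)^{1/2}$ as its first $q$ rows, $(G_-^\top G_-)^{1/2}$ as its next $q$ rows, and zeros elsewhere. Draw an independent Haar orthogonal matrix $O$ of order $d$.

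Given $S=OS_UO^\top$, the first $q$ columns of $O$ and the next $q$ columns are independent uniform frames in the two eigenspaces of $S$. By the polar decomposition, a centered Gaussian matrix with i.i.d. rows is a uniform frame times the independent square root of its Gram matrix. It follows that, given $S$, the matrix $OZ'$ has the law of $Z$.

Now consider the conditional law of the trajectory under $A=\rho S_U$, given the skeleton $Z'$. Its first $2q$ coordinates have a law that does not involve $U$. The remaining coordinates are independent of these and have law $\mathbb Q_U$. We can therefore construct such a trajectory $X'$ from the sample without knowing $U$.

By rotation invariance, the law of $OX'$ given $S$ is $\mathbb P_{\rho S}$. Apply to its first $n$ states an estimator $\check A$ that has accuracy $\epsilon$ with probability $1-\delta$. The lower right block of $O^\top\check AO/\rho$ is the required $\check U$. $\square$

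**Lemma 6.**

*(i) For any two such matrices $U,U'$,*
$$\mathrm{KL}(\mathbb Q_U,\mathbb Q_{U'})\le\tfrac12\,q(h-2)\,a^2\min\{h-2,(1-a^2)^{-1}\}\,\|U-U'\|_{\rm F}^2 .$$

*(ii) Let $q=1$, $0<s\le1$, $U_\pm=U(\pm s)$ and $u_*=\min\{as,a^2s^2/(1-a^2)\}$. The Hellinger affinity of $\mathbb Q_{U_+}$ and $\mathbb Q_{U_-}$ is at least $e^{-hu_*}$. If $\rho\le1$, that of $\mathbb P_{\rho U_+}$ and $\mathbb P_{\rho U_-}$ is at least $e^{-nu_*}$.*

**Proof.** For $0\le\omega\le1$, let $T_h(\omega)$ be the $h\times h$ tridiagonal matrix with diagonal $(1+a^2,\dots,1+a^2,1)$ and off-diagonal entries $-a\omega$. Let $T'_h(\omega)$ be obtained by deleting its last row and column. Then $T_h(1)$ is the precision matrix of a scalar autoregression with coefficient $a$ started at zero, and $\det T_h(1)=1$.

Under (C.1), the coordinates of $\xi_t=U^ty_t$ are independent sequences, each with precision matrix $\max(1,\rho)^2T'_h(1)$. In particular, the normalizing constant in (C.1) does not depend on $U$.

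(i) Let $\sigma_t$ be the covariance of one coordinate of $\xi$ at times $t$ and $t+1$. Then
$$\mathrm{KL}(\mathbb Q_U,\mathbb Q_{U'})=q\rho\sum_{t=1}^{h-2}\mathbb E_U\,y_{t+1}^\top(U-U')y_t=\frac{q\rho}2\|U-U'\|_{\rm F}^2\sum_{t=1}^{h-2}\sigma_t .$$
All covariances of the scalar autoregression are non-negative, so conditioning on its endpoint can only reduce them. Thus $\max(1,\rho)^2\sigma_t\le a\sum_{j<t}a^{2j}$. Since $\rho/\max(1,\rho)^2=a$, part (i) follows.

(ii) Two centered Gaussian laws with precision matrices $\Omega_\pm$ have affinity
$$\frac{(\det\Omega_+\det\Omega_-)^{1/4}}{[\det\{(\Omega_++\Omega_-)/2\}]^{1/2}}.$$
Only the first two coordinates matter. On these, $(U_++U_-)/2=\omega\operatorname{diag}(1,-1)$ with $\omega=\sqrt{1-s^2}$. The affinity is therefore $1/\det T_n(\omega)$ for the trajectories, and $\det T'_h(1)/\det T'_h(\omega)$ for the bridges.

We have $\det T'_h(\omega)=\det T_h(\omega)\,\{T_h(\omega)^{-1}\}_{hh}$. Expanding the inverse in a Neumann series around the diagonal part shows that its entries are non-decreasing in $\omega$. So the affinity of the bridges is at least $1/\det T_h(\omega)$.

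Gaussian elimination from the last row gives $\det T_h(\omega)=\prod_{j=1}^h(1+u_j)$, where
$$u_1=0,\qquad u_{j+1}=\frac{a^2(u_j+s^2)}{1+u_j}.$$
The map defining this recursion is non-decreasing. It sends $as$ to a value at most $as$ and, when $a<1$, it sends $a^2s^2/(1-a^2)$ to a value at most $a^2s^2/(1-a^2)$. Hence $u_j\le u_*$ for all $j$, and $\det T_h(\omega)\le e^{hu_*}$. The same bound holds with $n$ in place of $h$. $\square$

## References

Abbasi-Yadkori, Y., Pál, D. and Szepesvári, C. (2011). Improved algorithms for linear stochastic bandits. *Advances in Neural Information Processing Systems* 24.

Basu, S. and Michailidis, G. (2015). Regularized estimation in sparse high-dimensional time series models. *Annals of Statistics* 43.

Clarkson, K. L. and Shor, P. W. (1989). Applications of random sampling in computational geometry, II. *Discrete & Computational Geometry* 4.

Cohen, M. B., Lee, Y. T., Musco, C., Musco, C., Peng, R. and Sidford, A. (2015). Uniform sampling for matrix approximation. *Innovations in Theoretical Computer Science*.

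Fang, Q., Guo, S. and Qiao, X. (2020). Finite sample theory for high-dimensional functional/scalar time series with applications. arXiv preprint.

Faradonbeh, M. K. S., Tewari, A. and Michailidis, G. (2018). Finite time identification in unstable linear systems. *Automatica* 96.

Guo, S. and Qiao, X. (2023). On consistency and sparsity for high-dimensional functional time series with application to autoregressions. *Bernoulli* 29.

Haussler, D. (1995). Sphere packing numbers for subsets of the Boolean $n$-cube with bounded Vapnik–Chervonenkis dimension. *Journal of Combinatorial Theory, Series A* 69.

Jedra, Y. and Proutiere, A. (2020). Finite-time identification of stable linear systems: optimality of the least-squares estimator. *IEEE Conference on Decision and Control*.

Oliveira, R. I. (2016). The lower tail of random quadratic forms with applications to ordinary least squares. *Probability Theory and Related Fields* 166.

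Phillips, P. C. B. and Magdalinos, T. (2013). Inconsistent VAR regression with common explosive roots. *Econometric Theory* 29.

Rudelson, M. and Vershynin, R. (2013). Hanson–Wright inequality and sub-Gaussian concentration. *Electronic Communications in Probability* 18.

Sarkar, T. and Rakhlin, A. (2019). Near optimal finite time identification of arbitrary linear dynamical systems. *International Conference on Machine Learning*.

Simchowitz, M., Mania, H., Tu, S., Jordan, M. I. and Recht, B. (2018). Learning without mixing: towards a sharp analysis of linear system identification. *Conference on Learning Theory*.

Tsiamis, A., Ziemann, I., Matni, N. and Pappas, G. J. (2023). Statistical learning theory for control: a finite-sample perspective. *IEEE Control Systems Magazine* 43.

Tsybakov, A. B. (2009). *Introduction to Nonparametric Estimation*. Springer.

Tu, S., Frostig, R. and Soltanolkotabi, M. (2024). Learning from many trajectories. *Journal of Machine Learning Research* 25.

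Zheng, Y. and Cheng, G. (2021). Finite-time analysis of vector autoregressive models under linear restrictions. *Biometrika* 108.

Zhou, Y. and Tu, S. (2026). CLT-optimal parameter error bounds for linear system identification. arXiv:2604.21270.
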